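\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{mathrsfs,setspace,microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\VRep}{\operatorname{VRep}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IWL}{I^W\!(L)}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setstretch{1.2}
\noindent{\Large\bf Relative equivariant Kazhdan--Lusztig--Stanley theory and Gedeon's upper bound conjecture}\\

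{\small
\begin{quote}
\noindent {\em Abstract.}
We extend equivariant Kazhdan--Lusztig--Stanley theory to posets with a distinguished upper set, and we use the extension to compare the polynomials of different matroids. We prove Gedeon's conjecture that the equivariant Kazhdan--Lusztig polynomial of any matroid is bounded above by that of the uniform matroid of the same rank on the same ground set. The same bound holds for the equivariant $Z$-polynomial, inverse Kazhdan--Lusztig polynomial, and inverse $Z$-polynomial.
\end{quote} }

\section{Introduction}
Kazhdan--Lusztig--Stanley polynomials are attached to a poset with a kernel in its incidence algebra \cite{Stanley}. Proudfoot \cite[Theorem 3.1]{Pro} showed that, in the presence of a finite symmetry group $W$, an equivariant kernel determines unique equivariant KLS-functions. For the lattice of flats of a matroid $M$, his theorem produces the equivariant Kazhdan--Lusztig polynomial $P^W_M(t)$ \cite{EPW,GPY} and $Z$-polynomial $Z^W_M(t)$ \cite{PXY}. Inversion in the incidence algebra then gives the equivariant inverse Kazhdan--Lusztig polynomial $Q^W_M(t)$ \cite{GX,Pro} and inverse $Z$-polynomial $Y^W_M(t)$ \cite{GLX}.

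The existence theorem does not say which virtual representations can occur as coefficients. Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} supplied a lower bound, by proving that the coefficients of $P^W_M(t)$, $Z^W_M(t)$, and $Q^W_M(t)$ are honest representations. Our goal is to prove the sharp upper bound. We write $A(t)\leq B(t)$ if every coefficient of $B(t)-A(t)$ is an honest representation.

\begin{theorem}\label{main}
Let $M$ be a loopless matroid on a set $E$, and let $W$ be a finite group acting on $E$ and preserving $M$. If $U$ is the uniform matroid on $E$ with the same rank as $M$, then
$$P^W_M(t)\leq P^W_U(t),\quad Z^W_M(t)\leq Z^W_U(t),\quad Q^W_M(t)\leq Q^W_U(t),\quad Y^W_M(t)\leq Y^W_U(t).$$
\end{theorem}

The first inequality is a conjecture of Gedeon, recorded in \cite[Conjecture 1.6]{KNPV} and, for the trivial group, in \cite[Conjecture 1.1]{LNR}. It was known for the constant and linear terms, for paving matroids \cite{LNR,FNV,KNPV}, and non-equivariantly in corank two \cite{FS}. To our knowledge the general case was open even for realizable matroids and the trivial group. For the other three polynomials, see \cite{FNV,KNPV,GLX} for the paving case.

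Theorem \ref{main} follows from a more general comparison. A matroid $N$ is a {\bf quotient} of a matroid $K$ on the same ground set if $\rk_K-\rk_N$ is a weakly increasing function on subsets. It is an {\bf elementary quotient} if in addition $\rk N=\rk K-1$.

\begin{theorem}\label{elementary}
Let $M$ and $N$ be elementary quotients of a loopless matroid $K$, all three preserved by $W$. If $\rk_N\leq\rk_M$, then
$$P^W_N(t)\leq P^W_M(t),\qquad Z^W_N(t)\leq Z^W_M(t),\qquad Q^W_N(t)\leq Q^W_M(t).$$
\end{theorem}

Nasr has conjectured that Kazhdan--Lusztig polynomials and $Z$-polynomials decrease along all rank-preserving weak maps \cite[Section 8.4]{EMPV}. Theorem \ref{elementary} proves this for weak maps between elementary quotients of a common matroid, and for their compositions; we do not settle the general case. As a byproduct of the proof, we show that $Y^W_M(t)$ is equivariantly unimodal (Corollary \ref{unimodal}), as conjectured by Gao, Li, and Xie \cite[Conjecture 1.2]{GLX}.

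Our starting point is an extension of Proudfoot's theorem that attaches a sequence of KLS-functions to every invariant upper set (Theorem \ref{relative}). An elementary quotient of $K$ determines an upper set of flats of $K$, so the two matroids in Theorem \ref{elementary} can be compared inside a single incidence algebra. The comparison formula has alternating signs. We remove them with a resolution built from the intersection cohomology module of \cite{BHMPW}.

\section{Relative Kazhdan--Lusztig--Stanley theory}\label{sec:KLS}
All representations are over $\Q$. Let $L$ be a finite poset with an action of $W$ and an invariant weak rank function $r$. An element $b$ of the equivariant incidence algebra $\IWL$ is a family of classes $b_{xy}\in\VRep(W_{xy})$, indexed by pairs $x\leq y$ and compatible with conjugation. Here $W_{xy}$ is the common stabilizer of $x$ and $y$. We denote the unit by $\delta$, and we abbreviate the product formula of \cite[Proposition 2.3]{Pro} to
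$$(bc)_{xz}=\sum_{x\leq y\leq z}b_{xy}c_{yz}.$$
In a sum of this kind, it is understood that one takes a single term from each orbit and induces it from its stabilizer.

We work in the ring $\sA:=\IWL\otimes\Z[v,v^{-1}]$. We write $b\geq 0$ if all coefficients of all entries of $b$ are honest representations. Such elements are closed under sums and products. Let $b\mapsto\bar b$ be the automorphism that sends $v$ to $v^{-1}$, and call $b$ {\bf symmetric} if $\bar b=b$. The algebra $\mathscr{I}^W\!(L)$ of \cite[Section 3]{Pro} embeds in $\sA$, compatibly with the involutions, by
$$b_{xy}(t)\mapsto v^{-r_{xy}}b_{xy}(v^2).$$
We always use this normalization.

The ring $\sA$ is the direct sum of $\sA_-:=v^{-1}\IWL[v^{-1}]$ and the group of symmetric elements. The projection $\pi:\sA\to\sA_-$ commutes with left and right multiplication by $\IWL$. The Laurent polynomials
$$[k]:=v^{k-1}+v^{k-3}+\cdots+v^{1-k}\qquad(k\geq 1)$$
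form a basis for the symmetric elements of $\Z[v,v^{-1}]$. With $[0]:=0$, we have $v^{-1}[k]=v^{-k}+[k-1]$ and $[k][l]=\sum_{0\leq j<\min(k,l)}[k+l-1-2j]$. Hence
\begin{equation}\label{CG}
\pi\big(v^{-1}[k]\big)=v^{-k}\qquad\text{and}\qquad
\pi\big(v^{-1}[k][l]\big)=\sum_{0\leq j<\min(k,l)}v^{2j+1-k-l}.
\end{equation}

Fix an $L$-kernel $\kappa$, with right and left equivariant KLS-functions $f$ and $g$. Then $f\in\delta+\sA_-$, and $Z=\bar gf$ is invertible and symmetric \cite[Propositions 2.8 and 3.3]{Pro}.

Let $\cC\subset L$ be a $W$-invariant upper set. Let $\eps\in\IWL$ be the idempotent with $\eps_{xx}=\delta_{xx}$ for $x\in\cC$ and all other entries zero, and put $D:=\delta-\eps+v\eps$. Because $\cC$ is an upper set, $\eps b=\eps b\eps$ for every $b\in\sA$.

\begin{theorem}\label{relative}
There is a unique sequence $f_0,f_1,f_2,\ldots$ in $\sA$ such that
\begin{itemize}
\item[(i)] $Df_0\in\eps+\sA_-$ and $D\bar gf_0$ is symmetric;
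\item[(ii)] for all $j\geq 1$, $f_j\in\sA_-$ and $\bar g(f_j+vf_{j-1})$ is symmetric.
\end{itemize}
Explicitly, define $m_k\in\IWL$ by expanding the symmetric element
$$a:=Z^{-1}\eps Z=\sum_{k\geq 1}(-1)^{k-1}[k]\,m_k.$$
Then
\begin{equation}\label{fj}
f_j=\sum_{k>j}(-1)^{k-1-j}\,v^{j-k}fm_k.
\end{equation}
In particular, $f_j=0$ for large $j$.
\end{theorem}

\begin{proof}
Suppose that $b\in\sA$ has the same diagonal entries as $\delta$, that $u\in\sA_-$, and that $bu$ is symmetric. If $[x,y]$ were a minimal interval with $u_{xy}\neq0$, then $(bu)_{xy}=u_{xy}$ would fail to be symmetric. So $u=0$. Taking $b=D\bar gD^{-1}$ shows that $Df_0$ is unique, and taking $b=\bar g$ shows that $f_{j-1}$ determines $f_j$.

Now define $f_j\in\sA_-$ by \eqref{fj}. We have $a\eps=a$ and $\eps a=\eps Z^{-1}Z=\eps$, and therefore
\begin{equation}\label{m-support}
m_k\eps=m_k,\qquad \eps m_1=\eps,\qquad \eps m_k=0\ \text{ for }k\geq2.
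\end{equation}
It follows that
\begin{equation}\label{f-support}
f_j\eps=f_j,\qquad \eps f_0=v^{-1}\eps f,\qquad \eps f_j=0\ \text{ for }j\geq 1.
\end{equation}
Thus $Df_0-\eps=(\delta-\eps)f_0+\eps(f-\delta)$ lies in $\sA_-$. By \eqref{CG}, we have $f_0=f\pi(v^{-1}a)$, so $\bar gf_0$ differs from $v^{-1}Za=v^{-1}\eps Z$ by a symmetric element. Hence $(\delta-\eps)\bar gf_0$ is symmetric. So is $v\eps\bar gf_0=\eps Z$, and (i) follows. Finally, \eqref{fj} gives
\begin{equation}\label{recursion}
f_j+vf_{j-1}=fm_j\qquad\text{for }j\geq1.
\end{equation}
Since $\bar gfm_j=Zm_j$ is symmetric, (ii) holds.
\end{proof}

We call the elements $f_j$ the {\bf relative KLS-functions} of $\cC$.

\begin{remark}
When $\cC=L$, condition (i) says that $h=vf_0$ lies in $\delta+\sA_-$ and satisfies $\bar h=\kappa h$. This is the equation solved in \cite[Theorem 3.1]{Pro}, and the sequence is $v^{-1}f,0,0,\ldots$.
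\end{remark}

The higher terms of the sequence allow us to pass from one upper set to another. For $k\geq1$, let
\begin{equation}\label{wk}
w_k:=\sum_{0\leq j<k}(-v^{-1})^{k-1-j}f_j.
\end{equation}
Whenever a second upper set $\cC'$ is present, we mark the elements associated with it by a prime.

\begin{proposition}\label{compare}
If $\cC'\subset\cC$ are invariant upper sets, then $a'=aa'$ and
$$f'_0=\sum_{k\geq1}w_km'_k.$$
\end{proposition}

\begin{proof}
The first identity holds because $\eps\eps'=\eps'$. Combining it with \eqref{CG}, we obtain
\begin{align*}
f_0'=f\pi(v^{-1}aa')
&=\sum_{k,l\geq1}(-1)^{k+l}\sum_{0\leq j<\min(k,l)}v^{2j+1-k-l}fm_lm'_k\\
&=\sum_{k\geq1}\;\sum_{0\leq j<k}(-v^{-1})^{k-1-j}\Big(\sum_{l>j}(-1)^{l-1-j}v^{j-l}fm_l\Big)m'_k.
\end{align*}
The innermost sum is $f_j$.
\end{proof}

\section{Elementary quotients}\label{sec:quotients}
As in \cite{KNPV}, we set $P^W_M(t)=Q^W_M(t)=0$ if $M$ has a loop, while $Z^W_M(t)$ is unchanged by removing loops. Suppressing the group, we write
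$$p(M):=v^{-\rk M}P^W_M(v^2),$$
and we define $q(M)$ and $z(M)$ in the same way. We use the following facts.
\begin{itemize}
\item If the ground set is empty, then $p(M)=1$. Otherwise $p(M)$ involves only negative powers of $v$.
\item We have $z(M)=\sum_Av^{\rk A}p(M/A)$, and this is symmetric \cite[Proposition 4.4 and Corollary 4.5]{Pro}. The sum may be taken over all subsets, since only flats contribute.
\item We have $p(M)\geq0$ and $q(M)\geq0$ \cite[Theorem 1.3(1), Theorem 1.5, and the paragraph following it]{BHMPW}.
\item These classes are compatible with pullback along group homomorphisms \cite[Remark 3.4]{Pro}. In particular, an element that fixes the ground set pointwise acts trivially on $p(M)$.
\end{itemize}

For this section and the next, fix a loopless matroid $K$ on $E$ and an elementary quotient $N$, both preserved by $W$. Let $L$ be the lattice of flats of $K$, and let $\rk F$ denote the rank of a flat $F$ in $K$. For $F\leq G$ in $L$, write $K_{FG}:=(K|G)/F$ and $N_{FG}:=(N|G)/F$. We take $\kappa$ to be the equivariant characteristic function of $L$. By \cite[Example 3.2 and Section 4]{Pro}, we have
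$$\bar g_{FG}=v^{r_{FG}},\qquad f_{FG}=p(K_{FG}),\qquad Z_{FG}=z(K_{FG}).$$
Our upper set is the modular cut
$$\cC:=\{F\in L\mid \rk_NF=\rk F-1\}.$$
It contains $E$ and does not contain $\emptyset$. Every element of $\cC$ is a flat of $N$, and every flat of $N$ belongs to $L$; see \cite[Section 7.3]{Oxley} for background on quotients.

Let $J_j:=\{1,\ldots,j\}$, taken to be disjoint from $E$. Let $N^j$ be the matroid on $E\sqcup J_j$ in which the rank of $A\cup S$, for $A\subset E$ and $S\subset J_j$, is
$$\begin{cases}\rk_KA+|S|&\text{if $S\neq J_j$,}\\ \rk_NA+j&\text{if $S=J_j$.}\end{cases}$$
Thus $N^0=N$, the matroid $N^1$ is the single-element extension of $K$ determined by $\cC$, and $N^j$ is obtained from $N^1$ by replacing the new element with $j$ elements in series. The group $W\times\fS_j$ acts on $N^j$. Every flat of $N^j$ has the form $H\cup S$ with $H\in L$ and $S\subset J_j$, and $N^j/S\cong N^{j-|S|}$.

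Put $N^j_{FG}:=\big(N^j|(G\cup J_j)\big)/F$. A superscript $\sgn$ denotes the part of a representation on which $\fS_j$ acts by the sign character.

\begin{proposition}\label{series}
If $F\leq G$ and $G\in\cC$, then
$$(Df_0)_{FG}=p(N_{FG}),\qquad (D\bar gf_0)_{FG}=z(N_{FG}),\qquad (f_j)_{FG}=p(N^j_{FG})^{\sgn}\ \text{ for }j\geq1.$$
\end{proposition}

\begin{proof}
Use the first and third formulas to define a sequence $f_0,f_1,\ldots$, with all entries zero when $G\notin\cC$. We check the conditions of Theorem \ref{relative}. It is clear that $Df_0\in\eps+\sA_-$ and that $f_j\in\sA_-$ for $j\geq 1$. Symmetry only needs to be checked at entries with $G\in\cC$.

The $(F,H)$ entry of $D\bar gD^{-1}$ is $v^{\rk_NH-\rk_NF}$. Therefore
$$(D\bar gf_0)_{FG}=\sum_{F\leq H\leq G}v^{\rk_NH-\rk_NF}p(N_{HG})=z(N_{FG}).$$
This proves (i), along with the second formula.

For $j\geq1$, we have
$$z(N^j_{FG})=\sum_{F\leq H\leq G}\;\sum_{S\subset J_j}v^{\rk_{N^j}(H\cup S)-\rk F}\,p\big(N^{j-|S|}_{HG}\big).$$
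We compute the sign part by Frobenius reciprocity. The terms with $S=\emptyset$ contribute $(\bar gf_j)_{FG}$. The terms with $|S|=1$ contribute $v(\bar gf_{j-1})_{FG}$; when $j=1$ and $H\in\cC$, the drop in the rank of $H\cup S$ cancels the factor of $v$ in $D$. If $|S|\geq2$, then a transposition of two elements of $S$ acts trivially on the contraction, so there is no contribution. Hence
$$\big(\bar g(f_j+vf_{j-1})\big)_{FG}=z(N^j_{FG})^{\sgn},$$
which is symmetric. This proves (ii).
\end{proof}

\begin{corollary}\label{positive}
We have $f_j\geq0$ for all $j\geq 0$ and $m_k\geq0$ for all $k\geq 1$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{series} and \eqref{f-support}. Since $f\in\delta+\sA_-$, Equation \eqref{recursion} shows that $m_k$ is the coefficient of $v^0$ in $f_k+vf_{k-1}$.
\end{proof}

\begin{remark}
For $j=1$, Equation \eqref{recursion} is the deletion formula of Braden and Vysogorets \cite{BV} for the new element of $N^1$; see \cite{FMV} for equivariant deletion formulas. Our use of the variable $v$, and of symmetry to identify coefficients, follows \cite{BV}.
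\end{remark}

\begin{example}
Let $K$ be the Boolean matroid of rank 3, let $\cC=\{E\}$, and let $W$ be trivial. Then $N^j$ is a circuit with $j+3$ elements. For $j=0,1,2,3$, the entry $(f_j)_{\emptyset E}$ equals $v^{-2}$, $v^{-3}+2v^{-1}$, $2v^{-2}$, and $v^{-1}$, and it vanishes for $j\geq 4$. We find that $(w_5)_{\emptyset E}=-v^{-2}$. So the elements $w_k$ need not be non-negative, and Proposition \ref{compare} does not give an inequality by itself.
\end{example}

\section{A free resolution}\label{sec:resolution}
In this section we show that $w_k$ becomes non-negative after an explicit correction, which comes from the topology of $L\smallsetminus\cC$.

A {\bf diagram} $X$ consists of finite dimensional graded vector spaces $X(F)$ for $F\in L$, together with compatible maps $X(G)\to X(F)$ for $F\leq G$. For a convex subset $I\subset L$, let $\Q_I$ be the diagram that equals $\Q$ on $I$, with identity maps, and vanishes elsewhere. Let $\Tor_j(X,F)$ be the $j^\text{th}$ homology of the bar complex, whose $j^\text{th}$ term is
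$$\bigoplus_{F=F_0<F_1<\cdots<F_j}X(F_j).$$
The differential is the alternating sum of the maps that omit $F_s$ for $1\leq s\leq j$, where omitting $F_j$ uses the map $X(F_j)\to X(F_{j-1})$. The bar complex is an exact functor of $X$, and it carries an action of $W_F$ when $X$ is $W$-equivariant.

If $I$ is a lower set containing $F$, then $\Tor_j(\Q_I,F)$ is the reduced homology, in degree $j-1$, of the order complex of $\{H\in I\mid H>F\}$. Call a diagram {\bf free} if it has the form $X=\bigoplus_GV_G\otimes\Q_{[\emptyset,G]}$. In that case $\Tor_0(X,F)=V_F$ and the higher groups vanish. By the usual double complex argument, a finite equivariant resolution $X_\bullet\to R$ by free diagrams gives $W_F$-equivariant isomorphisms
\begin{equation}\label{tor}
H_j\big(\Tor_0(X_\bullet,F)\big)\cong\Tor_j(R,F).
\end{equation}

\begin{lemma}\label{linear}
If $F\leq G$ and $G\in\cC$, then $\Tor_j(\Q_{\cC\cap[\emptyset,G]},F)=0$ unless $j=r_{FG}$.
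\end{lemma}

\begin{proof}
If $F\in\cC$, the bar complex agrees with that of $\Q_{[\emptyset,G]}$, which has homology only when $F=G$ and $j=0$. Suppose that $F\notin\cC$. The exact sequence
$$0\to\Q_{[\emptyset,G]\smallsetminus\cC}\to\Q_{[\emptyset,G]}\to\Q_{\cC\cap[\emptyset,G]}\to0$$
identifies our group with the reduced homology of $(F,G]\smallsetminus\cC$ in degree $j-2$. The poset $[F,G]\smallsetminus\cC$ consists of the flats of $N^1_{FG}$ that avoid the new element. This matroid has rank $r_{FG}$, and the new element is not a loop.

Wachs and Walker \cite{WW} proved that removing the principal upper set of an atom from a geometric lattice of rank $\rho$ leaves a geometric semilattice of rank $\rho-1$, and that geometric semilattices are shellable. Thus the order complex of $(F,G]\smallsetminus\cC$ is pure and shellable of dimension $r_{FG}-2$, and its reduced homology is concentrated in that degree.\footnote{When $r_{FG}=1$, the complex is empty and has reduced homology in degree $-1$.}
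\end{proof}

Define $\beta_j\in\IWL$ by letting $(\beta_j)_{FG}$ be the class of $\Tor_j(\Q_{\cC\cap[\emptyset,G]},F)$. Then $\beta_j\geq0$, $\beta_j\eps=\beta_j$, and $\beta_0=\eps$. For $k\geq1$, put
\begin{equation}\label{bk}
b_k:=\sum_{0\leq j<k}(-v^{-1})^{k-1-j}\big(f_j-v^{-1}\beta_jf\big)
=w_k-\sum_{0\leq j<k}(-1)^{k-1-j}v^{j-k}\beta_jf.
\end{equation}

\begin{proposition}\label{key}
For all $k\geq1$, we have $b_k\geq0$ and $(\delta-\eps)\bar gw_k\geq0$.
\end{proposition}

The proof occupies the rest of this section. Recall that the graded M\"obius algebra of a loopless matroid has a basis element $y_G$ of degree $\rk G$ for each flat $G$. The product $y_Gy_H$ is $y_{G\vee H}$ if the ranks add, and zero otherwise. We need the following result from \cite[Theorem 1.6(1), Proposition 1.8 and its proof, and Theorem 1.9]{BHMPW}.

\begin{theorem}[Braden--Huh--Matherne--Proudfoot--Wang]\label{IH}
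Let $M$ be a loopless matroid with an action of a finite group $\Gamma$. There is a graded module $\IH$ over the graded M\"obius algebra of $M$, with a compatible action of $\Gamma$, that has the following properties.
\begin{itemize}
\item[(a)] It carries a nondegenerate $\Gamma$-invariant symmetric bilinear form $\langle\, ,\rangle$ for which every $y_G$ is self-adjoint.
\item[(b)] For every flat $G$, the graded representation $y_G\IH\big/\sum_{H>G}y_H\IH$ of $\Gamma_G$ has class $t^{\rk G}P^{\Gamma_G}_{M/G}(t)$.
\item[(c)] The class of $\IH$ is $Z^\Gamma_M(t)$.
\end{itemize}
\end{theorem}

Choose $n\geq3$ with $f_n=0$, and apply Theorem \ref{IH} to the loopless matroid $N^n$ and the group $\Gamma=W\times\fS_n$. For each flat $A$ of $N^n$, choose a graded complement $V_A$ to $\sum_{B>A}y_B\IH$ in $y_A\IH$. By Maschke's theorem, we may arrange that $\gamma V_A=V_{\gamma A}$ for all $\gamma\in\Gamma$. Set $V_A=0$ if $A$ is not a flat.

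By downward induction, the spaces $V_B$ with $B\supset A$ span $y_A\IH$. By (b) and (c), the dimensions of all the $V_B$ add up to $\dim\IH$, so their sum is direct. For any subset $A\subset E\sqcup J_n$, with closure $\operatorname{cl}A$, we therefore have
\begin{equation}\label{split}
\IH_A:=y_{\operatorname{cl}A}\IH=\bigoplus_{B\supset A}V_B.
\end{equation}
For $i\in J_n$, write $y_i:=y_{\operatorname{cl}\{i\}}$. Multiplication by $y_i$ sends $\IH_A$ into $\IH_{A\cup\{i\}}$, and it annihilates $\IH_A$ if $i\in A$. Furthermore,
\begin{equation}\label{trivial}
\text{the transposition $(i\,j)\in\fS_n$ acts trivially on $\IH_A$ whenever $i,j\in A$.}
\end{equation}
Indeed, for every $B\supset A$ it fixes the ground set of $N^n/B$ pointwise, so it acts trivially on $V_B$ by (b).

For $0\leq j\leq n$, let $T_j:=J_n\smallsetminus J_j$. Taking sign parts with respect to $\fS_j$, define $W$-equivariant diagrams
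$$C_j(F):=\big(\IH_{F\cup T_j}\big)^{\sgn},\qquad
C^+_j(F):=\Big(\sum_{i=1}^j\IH_{F\cup T_j\cup\{i\}}\Big)^{\sgn},\qquad X_j:=C_j/C_j^+.$$
Their structure maps are induced by inclusions. We lower the degrees in all three by $n-j$, and we set them equal to zero for $j<0$ and $j>n$. By \eqref{split},
\begin{equation}\label{free}
X_j=\bigoplus_{G\in L}V_{G\cup T_j}^{\sgn}\otimes\Q_{[\emptyset,G]},
\end{equation}
so $X_j$ is free. After the shift, $V_{F\cup T_j}$ has class $t^{\rk_{N^j}F}$ times the equivariant Kazhdan--Lusztig polynomial of $N^j_{FE}$. Put $t=v^2$ and $e(F):=\rk F+\rk K-1$. Proposition \ref{series} then gives
\begin{equation}\label{classes}
\big[\Tor_0(X_j,F)\big]=v^{e(F)+j}(f_j)_{FE}\qquad\text{and}\qquad
\big[X_j(F)\big]=v^{e(F)+j}(\bar gf_j)_{FE}.
\end{equation}
In particular, $X_n=0$.

Multiplication by $y_j$ defines a $W$-equivariant map $\partial:C_j\to C_{j-1}$ of degree zero, which sends $C_j^+$ into $C_{j-1}^+$. For $u\in C_j(F)$, the element $y_{j-1}y_ju$ is negated by the transposition of $j-1$ and $j$. It is also fixed by that transposition, by \eqref{trivial}. Hence $\partial^2=0$, and $X_\bullet$ is a complex of free diagrams.

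\begin{lemma}\label{exact}
If $F\notin\cC$, then the complex $X_\bullet(F)$ is exact.
\end{lemma}

\begin{proof}
We omit $F$ from the notation. For $1\leq j\leq n$, define $d:C_{j-1}\to C_j$ by
$$du:=u-\sum_{i<j}(i\,j)u.$$
This is $j$ times the projection of $u$ onto the sign part for $\fS_j$. By \eqref{split} and \eqref{trivial}, $C_j^+$ is the sign part of
$$\bigoplus_{i\leq j}\;\bigoplus_{G\geq F}V_{G\cup T_j\cup\{i\}},$$
a representation induced from the representation $\bigoplus_{G\geq F}V_{G\cup T_{j-1}}$ of $\fS_{j-1}$. Therefore $d$ maps $\bigoplus_{G\geq F}V^{\sgn}_{G\cup T_{j-1}}$ isomorphically onto $C_j^+$. It annihilates $C^+_{j-1}$ by \eqref{trivial}. We obtain exact sequences
\begin{equation}\label{ses}
0\to X_{j-1}\overset{d}{\longrightarrow}C_j\to X_j\to0,
\end{equation}
and these hold for all integers $j$ because $C_0^+=0$ and $X_n=0$. Splicing them together shows that $(C_\bullet,d)$ is an exact complex.

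Next we use duality to show that $(C_\bullet,\partial)$ is exact. Since $F\notin\cC$, the rank of $F\cup T_j$ is $\rk F+|T_j|$ for every $j$, including $j=0$. Thus $\IH_{F\cup T_j}=\eta_j\IH$, where $\eta_j:=y_Fy_{j+1}\cdots y_n$. By Theorem \ref{IH}(a), the formula
$$(\eta_j\alpha,\eta_j\alpha')_j:=\langle\eta_j\alpha,\alpha'\rangle$$
defines a nondegenerate $\fS_j$-invariant form on this space. Its restriction to $C_j$ is again nondegenerate. For $u\in C_{j-1}$ and $u'\in C_j$, invariance and the identity $\eta_{j-1}=y_j\eta_j$ give
$$(du,u')_j=j\,(u,u')_j=j\,(u,\partial u')_{j-1}.$$
So $(C_\bullet,\partial)$ is dual to $(C_\bullet,d)$ up to nonzero scalars, and it is exact.

Finally, let $u\in C_{j-1}$. We have $y_ju=0$, so \eqref{trivial} gives
$$\partial du=-\sum_{i<j}(i\,j)(y_iu)=-\sum_{i<j}y_iu.$$
If $j\geq2$, then $\fS_{j-1}$ acts on $u$ by the sign character, and
$$d\partial u=y_{j-1}u-\sum_{i<j-1}(i\;\,j{-}1)(y_{j-1}u)=\sum_{i<j}y_iu.$$
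If $j=1$, both composites vanish. Thus $\partial d=-d\partial$, and \eqref{ses} is a short exact sequence of complexes with respect to $\partial$, up to a sign on the first term. Its middle term is exact, so $H_j(X_\bullet)\cong H_{j-2}(X_\bullet)$ for all $j$. Since $X_\bullet$ is bounded, its homology vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}.]
The $(F,G)$ entries of both elements vanish unless $G\in\cC$. If $G\in\cC$, they are unchanged when we replace $K$, $N$, and $W$ with $K|G$, $N|G$, and $W_G$. It therefore suffices to treat the $(F,E)$ entries.

In a complex $B_\bullet$ of graded representations with $B_j=0$ for $j<0$, the image of $B_k\to B_{k-1}$ has class
\begin{equation}\label{image}
\sum_{0\leq j<k}(-1)^{k-1-j}\big([B_j]-[H_j(B_\bullet)]\big).
\end{equation}
Take $B_\bullet=X_\bullet(F)$ with $F\notin\cC$. By Lemma \ref{exact} and \eqref{classes}, the class \eqref{image} is $v^{e(F)+k-1}(\bar gw_k)_{FE}$. This proves the second claim.

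If $F\in\cC$, then $X_j(F)=0$ for $j\geq1$, by \eqref{f-support} and \eqref{classes}. Together with Lemma \ref{exact} and \eqref{free}, this shows that $X_\bullet$ is a free resolution of
$$R:=\bigoplus_{G\in\cC}V_{G\cup T_0}\otimes\Q_{\cC\cap[\emptyset,G]}.$$
For $G\in\cC$, the shifted space $V_{G\cup T_0}$ has class $v^{e(G)}(f_0)_{GE}=v^{e(G)-1}f_{GE}$. Now let $F\in L$ be arbitrary. By Lemma \ref{linear}, only flats $G\geq F$ with $e(G)=e(F)+j$ contribute to $\Tor_j(R,F)$. Hence
$$\big[\Tor_j(R,F)\big]=v^{e(F)+j-1}(\beta_jf)_{FE}.$$
Take $B_\bullet=\Tor_0(X_\bullet,F)$. By \eqref{tor} and \eqref{classes}, the class \eqref{image} is $v^{e(F)+k-1}(b_k)_{FE}$. This proves the first claim.
\end{proof}

\section{Upper bounds}\label{sec:bounds}
We keep the notation of Sections \ref{sec:quotients} and \ref{sec:resolution}. One more identity is needed to handle inverse Kazhdan--Lusztig polynomials.

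Let $\sigma$ be the automorphism $v\mapsto-v$, which commutes with $\pi$. Put $q:=\sigma(f^{-1})$, so that $q_{FG}=q(K_{FG})$ \cite[Proposition 4.6]{Pro}. Define $q^N\in\sA$ by setting $q^N_{FG}:=q(N_{FG})$ if $F\notin\cC$ and $G\in\cC$, and setting all other entries equal to zero. Finally, let
$$c:=\sum_{k\geq1}v^{-k}m_k=\pi\big(v^{-1}\sigma(a)\big)=-\sigma(f^{-1}f_0).$$

\begin{lemma}\label{inverse}
We have $cq=v^{-1}q\eps+q^N$.
\end{lemma}

\begin{proof}
It suffices to prove that
$$f_0f^{-1}+f\sigma(q^N)=v^{-1}\eps,$$
as we can then multiply on the left by $f^{-1}$ and apply $\sigma$. By \eqref{f-support}, the $(F,G)$ entries of the two sides agree if $F\in\cC$ or $G\notin\cC$.

Suppose that $F\notin\cC$ and $G\in\cC$. We have $K_{HG}=N_{HG}$ for $H\in\cC$, and $K_{FH}=N_{FH}$ for $H\notin\cC$. By Proposition \ref{series}, the entry on the left is therefore
$$\sum_{F\leq H\leq G}p(N_{FH})\,\sigma\big(q(N_{HG})\big).$$
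Since $G$ is a flat of $N$, only flats $H$ of $N$ contribute. If $F$ is not a flat of $N$, then $N_{FH}$ has a loop for every such $H$, and all terms vanish. If $F$ is a flat of $N$, then the sum vanishes by \cite[Proposition 4.6]{Pro} applied to $N_{FG}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elementary}.]
Let $\cC$ and $\cC'$ be the modular cuts of $N$ and $M$. The hypothesis says that $\cC'\subset\cC$. Note that $\emptyset\notin\cC$ and $E\in\cC'$. Corollary \ref{positive} applies to both cuts, and together with \eqref{m-support} it gives $m'_1\geq\eps'm_1'=\eps'$.

Substitute \eqref{bk} into Proposition \ref{compare}, and use Equation \eqref{fj} for $\cC'$ to collect the correction terms:
\begin{align*}
f'_0&=\sum_{k\geq1}b_km'_k+\sum_{j\geq0}\beta_j\sum_{k>j}(-1)^{k-1-j}v^{j-k}fm'_k\\
&=\sum_{k\geq1}b_km'_k+\sum_{j\geq0}\beta_jf'_j.
\end{align*}
Every factor in the last line is non-negative, by Corollary \ref{positive} and Proposition \ref{key}. Hence
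$$f'_0\geq b_1m'_1\geq b_1\eps'=(\delta-\eps)f_0\eps'.$$
By Proposition \ref{series}, the $(\emptyset,E)$ entry of this inequality reads $p(M)\geq p(N)$.

Similarly, Propositions \ref{compare} and \ref{key} give
$$(\delta-\eps)\bar gf'_0=\sum_{k\geq1}(\delta-\eps)\bar gw_km'_k\geq(\delta-\eps)\bar gf_0\eps',$$
whose $(\emptyset,E)$ entry reads $z(M)\geq z(N)$.

For the last inequality, we use $a'=aa'$ and retain only the $j=0$ term in \eqref{CG}:
$$c'=\sum_{k,l\geq1}\pi\big(v^{-1}[k][l]\big)m_km'_l\geq\sum_{k,l\geq1}v^{1-k-l}m_km'_l=vcc'.$$
The elements $c$, $q$, and $q^M$ are non-negative. Applying Lemma \ref{inverse} to both $M$ and $N$, we obtain
$$v^{-1}q\eps'+q^M=c'q\geq vcc'q=cq\eps'+vcq^M\geq cq\eps'=v^{-1}q\eps'+q^N\eps'.$$
The $(\emptyset,E)$ entry gives $q(M)\geq q(N)$. Since $M$ and $N$ have the same rank, the three normalized inequalities are equivalent to those in the theorem.
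\end{proof}

Let $\tau_dK$ denote the {\bf truncation} of $K$ to rank $d$, whose rank function is $\min(\rk_K,d)$. The {\bf equivariant inverse \boldmath{$Z$}-polynomial} of $K$ is defined by
$$(Z^{-1})_{\emptyset E}=(-v)^{-\rk K}\,Y^W_K(v^2).$$
It is palindromic because $Z$ is symmetric. We write $[t^i]$ for the coefficient of $t^i$.

\begin{corollary}\label{unimodal}
Let $K$ be a loopless matroid of rank $d\geq1$ with an action of $W$. For $0\leq i\leq d/2$,
$$[t^i]\,Y^W_K(t)-[t^{i-1}]\,Y^W_K(t)=[t^i]\,Q^W_K(t)+[t^{i-1}]\,Q^W_{\tau_{d-1}K}(t).$$
In particular, the left side is an honest representation, so $Y_K^W(t)$ is equivariantly unimodal.
\end{corollary}

\begin{proof}
Take $N=\tau_{d-1}K$, so that $\cC=\{E\}$ and $a_{\emptyset E}=(Z^{-1})_{\emptyset E}$. Applying $\sigma$ gives
$$v^{-d}\,Y_K^W(v^2)=\sum_{k\geq 1}[k]\,(m_k)_{\emptyset E}.$$
The left side of the desired identity is therefore $(m_{d+1-2i})_{\emptyset E}$, which is the coefficient of $v^{2i-d-1}$ in $c_{\emptyset E}$. Since $c=c\eps$, Lemma \ref{inverse} gives $c_{\emptyset E}=(cq)_{\emptyset E}=v^{-1}q(K)+q(N)$, and the identity follows.
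\end{proof}

We conclude by showing that the truncation is extremal among all quotients of a given rank. Every matroid on $E$ is a quotient of the Boolean matroid on $E$, whose truncations are the uniform matroids. Theorem \ref{main} is thus the Boolean case of the following statement.

\begin{theorem}\label{truncation}
Let $K$ be a loopless matroid and let $N$ be a quotient of $K$ of rank $d$, both preserved by $W$. Then
$$P^W_N(t)\leq P^W_{\tau_dK}(t),\qquad Z^W_N(t)\leq Z^W_{\tau_dK}(t),\qquad Q^W_N(t)\leq Q^W_{\tau_dK}(t).$$
If $N$ is loopless, then also $Y^W_N(t)\leq Y^W_{\tau_dK}(t)$.
\end{theorem}

\begin{proof}
For each $i\geq0$, the function $\min(\rk_K,\rk_N+i)$ is the rank function of a matroid, the $i^\text{th}$ Higgs lift of $N$ toward $K$ \cite{Higgs}. By truncating Higgs lifts, we obtain $W$-invariant matroids $M_i$ and $K_i$ with
$$\rk_{M_i}=\min(\rk_K,\ \rk_N+i,\ d)\qquad\text{and}\qquad \rk_{K_i}=\min(\rk_K,\ \rk_N+i+1,\ d+1).$$
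Put $s:=\rk K-d$. Since $0\leq\rk_K-\rk_N\leq s$, we have $M_0=N$ and $M_s=\tau_dK$.

For $0\leq i<s$, the matroid $K_i$ is loopless of rank $d+1$, and $M_{i+1}=\tau_dK_i$ is an elementary quotient of it. The difference $\rk_{K_i}-\rk_{M_i}$ is the indicator function of the family of sets $A$ with $\rk_KA-\rk_NA>i$ or $\rk_KA>d$. This family is closed under taking supersets, so $M_i$ is also an elementary quotient of $K_i$. As $\rk_{M_i}\leq\rk_{M_{i+1}}$, Theorem \ref{elementary} applies at each step. This proves the first three inequalities.

Now suppose that $N$ is loopless. If $d=0$, the ground set is empty and there is nothing to prove. Otherwise $\tau_{d-1}N$ is a quotient of $K$ of rank $d-1$, so we have both
$$Q^W_N(t)\leq Q^W_{\tau_dK}(t)\qquad\text{and}\qquad Q^W_{\tau_{d-1}N}(t)\leq Q^W_{\tau_{d-1}K}(t).$$
Applying Corollary \ref{unimodal} to $N$ and to $\tau_dK$ and summing, we find that $[t^i]\,Y^W_N(t)\leq[t^i]\,Y^W_{\tau_dK}(t)$ for $i\leq d/2$. Palindromicity gives the remaining coefficients.
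\end{proof}

\end{document}
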